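\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\af}{\mathfrak a}
\newcommand{\PSL}{\textsf{PSL}}
\newcommand{\Cyl}{Z_{\rm Cyl}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\Large\bf Higher spin JT gravity and commuting matrices on the Weyl chamber}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The cylinder of $\PSL(N,\mathbb R)$ BF theory gives a ramp $T^{N-1}$. Kruthoff proposed to explain this exponent by taking the $N-1$ higher spin charges to be commuting random matrices. We promote this match of exponents to an equality of amplitudes. For every $N$ we construct a double scaled ensemble of commuting matrices that reproduces the disk and the cylinder exactly, at all temperatures and with all higher spin charges inserted. Its eigenvalues repel in the Cartan subalgebra modulo the Weyl group. We show that repulsion in the charges themselves, as originally proposed, is incompatible with these amplitudes for $N\geq3$. The potential is explicit, up to a generic correction that vanishes at large matrix size. The matrix model results are proved without a Gaussian approximation, by combining a Ward identity with a sum rule. The same method shows that the averaged ramp persists up to the Heisenberg time, to within logarithms.
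\end{abstract}

\tableofcontents

\section{Introduction}

Two amplitudes lie at the base of the duality between JT gravity and random matrices \cite{SSS}. The disk fixes the density of eigenvalues, and the cylinder then tests how they repel. A natural place to look for a generalization is higher spin JT gravity, which is a $\PSL(N,\mathbb R)$ BF theory with fields of spin $2,\dots,N$. Its disk has been computed from the boundary \cite{GGS,Datta,K} and by localization in the bulk \cite{GGPPS}.

The cylinder was studied by Kruthoff \cite{K}. After dividing by a proposed group of higher spin Dehn twists, he found
\be\label{cyl0}
\Cyl(\beta_1,\beta_2)=c_N\left(\frac{\sqrt{\beta_1\beta_2}}{\beta_1+\beta_2}\right)^{N-1},
\ee
a function that had also appeared in three dimensions \cite{DD}. He conjectured that the dual is an ensemble in which the $N-1$ conserved charges are commuting Hermitian matrices. The main evidence was that quadratic fluctuations in such an ensemble grow as $T^{N-1}$, as does \eqref{cyl0} at $\beta_{1,2}=\beta\pm\ii T$. The potential was left undetermined, and the coefficient of the ramp was fitted by choosing the shape of the support. The full function \eqref{cyl0} was not reproduced, and neither was any amplitude with higher spin charges. We know of no later work that does this, and it is the aim of this paper.

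\subsection{Summary of results}

Section \ref{sec:bulk} collects the bulk amplitudes with charges inserted. These are path integral results and serve as our input. The gluing measure enters through one function $v$, the volume of the space of twists. It depends on a choice of higher spin Dehn twists, so we keep it arbitrary. Our results are the following.

\begin{enumerate}
\item In section \ref{sec:model} we construct, for every $N$ and every $v$, an ensemble whose one and two-point functions converge to the disk and the cylinder (Theorem \ref{thm:main}). This includes the gluing measure of \cite{K}. For a rotationally symmetric $v$ the ensemble is single trace, and it gives \eqref{cyl0} for all $\beta_1,\beta_2$ with
\be\label{cN}
c_N=\frac{1}{N(N-1)\,\Gamma\!\left(\frac{N-1}{2}\right)^2}\,.
\ee
For $N=2$ this is the JT value $1/2\pi$.

\item Section \ref{sec:fluct} contains the proof. The eigenvalues form a logarithmic gas in $N-1$ dimensions. The fluctuations of such a gas are understood in one and two dimensions \cite{Joh,AHM,LS}, and there are results for Riesz gases more singular than Coulomb \cite{PS}. In three or more dimensions the limiting density has been studied \cite{McC}, but we are not aware of a proof of the fluctuation formula. We give one for generic potentials in every dimension.

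\item In section \ref{sec:nogo} we show that the change of dictionary is needed. If the eigenvalues repel in the charges and fill the region required by the disk, the variance of $Z(\beta)$ grows at least as $\beta^{-(N-1)(N-2)/4}$ at high temperature. In the bulk it is constant.

\item In section \ref{sec:ramp} we show that, for matrices of size $L$, the averaged ramp holds at most integer times with $T^{N-1}\ll L/\log^5L$. Up to the logarithm this is the range estimated in \cite{K}.
\end{enumerate}
We make no claim about higher topologies. We return to them in section \ref{sec:disc}.

\section{Disk, trumpet and wormhole with charges}\label{sec:bulk}

We use the theory of \cite{K}, with action
\be
I=-S_0\chi-\ii\int\Tr BF+\frac{\ii}{2}\oint\Tr BA\,,
\ee
boundary condition $B=-2\ii\gamma A_u$, and asymptotically AdS$_2$ connections in the principal embedding. Throughout we write
\be
d=N-1,\qquad \af=\Big\{p\in\mathbb R^N:\sum_ap_a=0\Big\}\simeq\mathbb R^d,\qquad W=S_N\,.
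\ee
The Cartan subalgebra $\af$ has its Euclidean metric, and $\af_+$ is the chamber $p_1>\dots>p_N$. We also use the notation $[p]=(1+|p|^2)^{1/2}$, $(f,h)=\int_\af fh$ and $\hat f(k)=\int_\af f(p)e^{-\ii k\cdot p}$.

The equation $DB=0$ says that the eigenvalues $p\in\af$ of $B$ are conserved. The charges are the Casimirs
\be\label{charges}
H=Q_2=\frac{|p|^2}{4\gamma}\,,\qquad Q_k=\sum_ap_a^k\quad(3\leq k\leq N)\,.
\ee
For $N=3$ the boundary condition makes them proportional to the currents $\mathcal L$ and $\mathcal W$ of \cite{K}. We will study
\be
Z[f]=\Tr f(p)\,,\qquad f\in\mathcal F\,,
\ee
where $\mathcal F$ is the space of $W$-invariant Schwartz functions on $\af$. This space contains the generalized Gibbs weights $\exp(-\beta H-\ii\sum_k\xi_kQ_k)$ with ${\rm Re}\,\beta>0$ and real $\xi_k$.\footnote{The chemical potentials here multiply Casimirs in the Hamiltonian. This is not the ensemble of appendix C of \cite{K}, where $\Tr A_u^3$ is added to the Lagrangian.} We write $Z(\beta)$ for $Z[e^{-\beta H}]$.

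\subsection{Trumpet and disk}

The trumpet with holonomy $e^{\ell}$, $\ell\in\af_+$, is \cite{K}
\be\label{trumpet0}
Z_{\rm Trumpet}(\beta;\ell)=\left(\frac{\gamma}{\pi\beta}\right)^{d/2}e^{-\gamma|\ell|^2/\beta}
=\int\frac{\dd^dp}{(2\pi)^d}\,e^{-\ii p\cdot\ell-\beta H(p)}\,.
\ee
A different overall constant could be absorbed in the gluing measure below.

To insert charges we move them to the geodesic end. There we can gauge $A_u$ to a constant diagonal matrix, and the Gauss law makes $B$ constant and diagonal too. The BF term reduces to $p\cdot\dd\ell$, so $p$ acts as $\ii\partial_\ell$ on wavefunctions normalized with $\dd^d\ell$. We take this as the definition of the quantum charges. As a check, $\ii\partial_\ell$ acting on \eqref{trumpet0} brings down $-2\ii\gamma\ell/\beta$, which is the value that the boundary condition assigns to $B$. Hence
\be\label{trumpet}
Z_{\rm Trumpet}[f](\ell)=(2\pi)^{-d}\hat f(\ell)\,.
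\ee

On the disk the path integral localizes to constant $B$ \cite{GGPPS}. In our normalization, and with a constant absorbed in $S_0$, the result is
\be\label{disk}
Z_{\rm Disk}[f]=e^{S_0}(\rho_0,f)\,,\qquad \rho_0(p)=\prod_{a<b}(p_a-p_b)\sinh\pi(p_a-p_b)\,.
\ee
Let us check this against \cite{K}. The product of the $\sinh$ factors is proportional to $\sum_w{\rm sgn}(w)e^{2\pi p\cdot w\varrho}$, where the Weyl vector has $|\varrho|^2=N(N^2-1)/12$. The remaining polynomial is harmonic, so its Gaussian average equals its value at the center of the Gaussian. This gives
\be
Z_{\rm Disk}(\beta)\propto e^{S_0}\beta^{-(N^2-1)/2}\,e^{\gamma\pi^2N(N^2-1)/3\beta}\,,
\ee
in agreement with \cite{K}.

\subsection{Twists and wormholes}

Two trumpets are glued with a twist $\tau\in\af$ that is conjugate to $\ell$. A function $\eta(\ell)$ generates the canonical transformation $\tau\to\tau+\nabla\eta$, and $\eta=|\ell|^2/2$ gives the ordinary Dehn twist. If we divide by $d$ such transformations, the twists have volume $v(\ell)=|\det\partial_b\eta_a|$. With \eqref{trumpet} the cylinder is then
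\be\label{cyl}
\Cyl[f,h]=\int_{\af_+}\frac{\dd^d\ell}{(2\pi)^{2d}}\,v(\ell)\,\hat f(\ell)\,\hat h(-\ell)\,.
\ee
We extend $v$ to $\af$ by Weyl invariance and call it \emph{admissible} if it is continuous, non-negative, even and polynomially bounded. Evenness says that the two boundaries are on the same footing. If $v$ is homogeneous of degree $d$, the radial integral gives \eqref{cyl0} with
\be\label{cNv}
c_N=\frac{\Gamma(d)}{2\pi^dN!}\int_{S^{d-1}}v\,\dd\Omega\,.
\ee

The proposal of \cite{K} is to twist each component of $\ell$ separately. For $N=3$ the integral written there corresponds to $v=24\sqrt3\,(\ell_1-\ell_3)|\ell_2|$ and gives $c_3=6/\pi^2$. Contrary to a remark in \cite{K}, this prescription depends on the basis of $\af$. In polar coordinates the chamber is $|\theta|<\pi/6$ and $v\propto|\ell|^2|\sin2\theta|$. Rotating the basis by $\pi/4$ replaces the sine by a cosine, which multiplies $c_3$ by $\sqrt3$.

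There is also a choice whose volume singles out no direction,
\be\label{round}
v_0(\ell)=\omega_d|\ell|^d,\qquad\omega_d=\frac{\pi^{d/2}}{\Gamma(d/2)}\,.
\ee
To realize it, take coordinates $y_2,\dots,y_d$ on $S^{d-1}\cap\af_+$ with $\dd y_2\cdots\dd y_d=2^{d-1}\omega_d\,\dd\Omega$. These are obtained from any chart by integrating the area element along one coordinate. Set $\eta_1=|\ell|^2/2$ and $\eta_a=\eta_1y_a$ for $a\geq2$. Then $\dd\eta_1\cdots\dd\eta_d=v_0\,\dd^d\ell$. For $N=3$ the extra twist is generated by $\pi|\ell|^2\theta$. Like those of \cite{K}, these \emph{round} twists commute, are linear under rescaling of $\ell$, and include the ordinary Dehn twist. Inserting \eqref{round} in \eqref{cNv} gives \eqref{cN}.

\section{A matrix model dual}\label{sec:model}

\subsection{Commuting matrices on the Weyl chamber}

The cylinder \eqref{cyl} is diagonal in the variable conjugate to $p$. The correlations it describes are therefore translation invariant in $p$, apart from Weyl images. This tells us to take the components of $p$ as the matrices and to gauge $W$, in the same way as for branes at an orbifold \cite{DM,BC}.

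Let $W$ act on $\mathbb C^L\otimes\mathbb C[W]$ by the regular representation $\Gamma$. We integrate over Hermitian matrices $P_1,\dots,P_N$ that obey
\be
[P_a,P_b]=0\,,\qquad\sum_aP_a=0\,,\qquad\Gamma(w)P_a\Gamma(w)^{-1}=P_{w(a)}\,,
\ee
and have distinct joint eigenvalues. The measure is the one induced by $\sum_a\Tr\dd P_a^2$. The joint eigenvalues form $L$ orbits $\{wx_i\}_{w\in W}$ with $x_i\in\af$.

The boundary Hilbert space is the $W$-invariant subspace, which has dimension $L$. The charges \eqref{charges}, evaluated on $P$, commute with $\Gamma$ and restrict to it. They are thus $N-1$ commuting $L\times L$ matrices, as in \cite{K}, and
\be
Z[f]=\sum_{i=1}^Lf(x_i)\,.
\ee

Only the measure is different. The $P_a$ are diagonalized by a unitary that commutes with $\Gamma$. A generator of such unitaries has matrix elements $\theta_{ij}(w)$ between the eigenvalues $w'x_i$ and $w'wx_j$, independent of $w'$. So
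\be
\dd s^2=N!\Big(\sum_i|\dd x_i|^2+{\sum_{i,j,w}}'|x_i-wx_j|^2\,|\theta_{ij}(w)|^2\Big),
\ee
where the prime omits the terms with $i=j$ and $w=1$. Antihermiticity pairs $(i,j,w)$ with $(j,i,w^{-1})$ and leaves one real mode per term. The measure is therefore
\be\label{vdm}
{\prod_{i,j,w}}'|x_i-wx_j|\;\prod_i\dd^dx_i\,.
\ee
For $N=2$ and $E_i\propto x_i^2$ this is $\prod_{i<j}(E_i-E_j)^2\prod_i\dd E_i$, the usual Hermitian measure at positive energy.

We add a single trace potential $V$ and allow a smooth double trace term $U$. The eigenvalues then have weight $e^{-\mathcal I}$ with
\be\label{action}
\mathcal I=\frac12{\sum_{i,j,w}}'g(x_i-wx_j)+L\sum_iV(x_i)+\sum_iu(x_i)\,,\qquad g(x)=-2\log|x|+U(x)\,.
\ee
Here $u(p)=(d+1)\log[p]$ is a $1/L$ correction to $V$, included for convergence. The logarithm has Fourier transform $(2\pi)^d/v_0(k)$ at $k\neq0$, as we recall in appendix \ref{app:saddle}. On $W$-invariant densities the interaction acts by convolution with $G=N!\,g$.

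\subsection{Potential and double scaling}

We use a regulator $R$ that will be sent to infinity. Let $\zeta$ be a smooth cutoff with $0\leq\zeta\leq1$, equal to $1$ on $[0,1]$ and to $0$ beyond $2$. Define
\be\label{potential}
\rho_R(p)=\rho_0(p)\,\zeta(|p|/R)+\frac{[p]^{-3d/2}}{R}\,,\qquad
\mu=\frac{\rho_R}{\int\rho_R}\,,\qquad L=e^{S_0}\!\int\rho_R\,,\qquad V=-G*\mu\,.
\ee
The second term in $\rho_R$ keeps the density positive everywhere, so there is no free edge.

Given an admissible $v$, choose even, $W$-invariant functions $v_R$ that are smooth and positive for $k\neq0$ and equal $v_0$ at small and at large $|k|$. We ask that $v_R\to v$ pointwise for $k\neq0$, with a common polynomial bound. Such functions are obtained by smoothing $v+1/R$ and cutting off. We then set
\be\label{U}
\hat U=(2\pi)^d\left(\frac1{v_R}-\frac1{v_0}\right),\qquad\text{so that}\qquad\hat g=\frac{(2\pi)^d}{v_R}\,.
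\ee
The function $\hat U$ is smooth and has compact support away from $k=0$. For round twists we take $v_R=v_0$, so $U=0$ and the model is single trace. Double trace terms have been used to match a double trumpet before, in JT gravity with matter \cite{JKMS}.

The disk fixes the potential only up to terms that vanish at large $L$, and we will use this freedom. Let $f_1,f_2,\dots$ be a real orthonormal basis of $W$-invariant eigenfunctions of $-\nabla^2+|p|^2$, ordered by eigenvalue. Every Schwartz seminorm of $f_j$ is bounded by a power of $j$. The coefficients $(f,f_j)$ of any $f\in\mathcal F$ decay faster than any power. We replace $V$ by
\be\label{Vs}
V_s=V-\sum_j\delta_js_jf_j\,,\qquad\delta_j=L^{-1/3}j^{-a}\,,
\ee
where $a$ is a sufficiently large constant that depends only on $N$. The couplings $s_j\in[-1,1]$ are fixed parameters of the ensemble, and $\av{\cdot}$ is always taken at fixed $s$. To say what we mean by typical couplings, we give the $s_j$ independent distributions $\cos^2(\pi s_j/2)\,\dd s_j$. An overline denotes the average over these.

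As is usual for the terms of a topological expansion, we first take $L\to\infty$ and then remove the regulator.

\begin{theorem}\label{thm:main}
Let $N\geq2$ and let $v$ be admissible. For each $R$ there are sets $\mathcal G_L$ of couplings, with probability tending to one as $L\to\infty$, such that for any choice of $s\in\mathcal G_L$ and all $f,h\in\mathcal F$,
\be\label{main}
\lim_{R\to\infty}\lim_{L\to\infty}e^{-S_0}\av{Z[f]}=(\rho_0,f)\,,\qquad
\lim_{R\to\infty}\lim_{L\to\infty}\av{Z[f]Z[h]}_c=\Cyl[f,h]\,.
\ee
In the first limit we assume $(\rho_0,|f|)<\infty$. Moreover, the variables $Z[f]-\av{Z[f]}$ become jointly Gaussian as $L\to\infty$.
\end{theorem}

In particular, the single trace model gives \eqref{cyl0} with the coefficient \eqref{cN}, and no parameter is adjusted to the cylinder. With the twists of \cite{K} at $N=3$, the model gives $6\beta_1\beta_2/\pi^2(\beta_1+\beta_2)^2$, which is the amplitude found there.

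\section{Fluctuations}\label{sec:fluct}

In this section $R$ is fixed, and constants $C,c>0$ may depend on it but not on $L$ or $s$. By linearity we can take $f$ and $h$ real. Define the response operator $K$ and the bilinear form $\Sigma$ by
\be\label{Sigma}
\widehat{Kf}=\frac{\hat f}{\hat G}\,,\qquad
\Sigma(f,h)=(f,Kh)=\int_{\af_+}\frac{\dd^dk}{(2\pi)^{2d}}\,v_R(k)\hat f(k)\hat h(-k)\,.
\ee
Then $G*Kf=f$ and $\int Kf=0$. By dominated convergence $\Sigma\to\Cyl$ as $R\to\infty$. Our task is therefore to show that
\be
\mathcal E(f,h)=\av{Z[f]Z[h]}_c-\Sigma(f,h)
\ee
tends to zero. This is what one gets by treating the density as a Gaussian field. But the cylinder is an effect of order one, while the discreteness of the eigenvalues contributes to the action at order $L\log L$, so an argument is needed.

We will show that $\mathcal E(f,f)$ is asymptotically non-negative for every $s$, and that its average over $s$ vanishes. The first step is a Bogoliubov inequality of the kind used by Mermin \cite{Mermin}. The use of a small generic perturbation is borrowed from spin glasses \cite{GG}.

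\subsection{The saddle point}

Let $\pi_L=\frac1{N!L}\sum_{i,w}\delta_{wx_i}$ be the empirical density, and let $\|\sigma\|_L^2=\int_{|k|\leq L}|k|^{-d}|\hat\sigma(k)|^2\dd^dk$. The following estimate is of a standard type \cite{Serfaty}. We prove it in appendix \ref{app:saddle}.

\begin{lemma}\label{lem:saddle}
Let $\mu'\leq A[p]^{-3d/2}$ be a $W$-invariant probability density, and take the potential in \eqref{action} to be $-G*\mu'$. For large $L$,
\be
\av{\|\pi_L-\mu'\|_L^2}\leq C\,\frac{\log L}{L}\,,
\ee
where $C$ depends only on $A$, $N$ and $U$.
\end{lemma}

The potential \eqref{Vs} has this form, with
\be
\mu'=\mu_s=\mu+\sum_j\delta_js_jKf_j\,.
\ee
Indeed, appendix \ref{app:K} bounds $[p]^{2d}|Kf_j|$ by a power of $j$. For $a$ large enough we thus have $\mu_s/\mu\to1$ uniformly and $V_s\to V$ in $C^2$, both uniformly in $s$.

If $\sigma$ is a difference of two probability measures, splitting the Fourier integral at $|k|=L$ gives
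\be\label{split}
|(f,\sigma)|\leq C\|\sigma\|_L\Big(\int|k|^d|\hat f|^2\Big)^{1/2}+C\int_{|k|>L}|\hat f|\,.
\ee
It follows that $\pi_L\to\mu$ weakly in probability, for any sequence of couplings. Since $L\mu=e^{S_0}\rho_R$, this proves the first limit in \eqref{main}. It also follows that
\be\label{mbound}
m_f:=\av{Z[f]}-L(f,\mu_s)\qquad\text{obeys}\qquad|m_f|\leq C\|f\|\sqrt{L\log L}\,,
\ee
where $\|f\|$ is a fixed Schwartz seminorm.

\subsection{A lower bound from a Ward identity}

We state this step in enough generality for section \ref{sec:nogo}.

\begin{lemma}\label{lem:ward}
Consider the ensembles \eqref{action} with potentials $V_L$. We also allow $W$ to be replaced by the trivial group, in which case $G=g$. Suppose that $\pi_L\to\mu$ weakly in probability. Suppose also that on an open invariant set $O$ the density $\mu$ is smooth and positive, $V_L\to V$ locally in $C^2$, and $V+G*\mu$ is constant. Let $\nu=\nabla^2\chi$ with $\chi\in C_c^\infty(O)$ real and invariant. Then there are observables $S$ such that, for smooth invariant $f$ with $\av{Z[f]^2}<\infty$,
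\be\label{S}
\av S=0\,,\qquad\av{SZ[f]}\to(\nu,f)\,,\qquad\av{S^2}\to(\nu,G*\nu)\,.
\ee
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the flow of the vector field $\psi=-\nabla\chi/\mu$. It commutes with $W$. It carries $\mu$ to a measure $\mu_t$ with $\partial_t\mu_t|_{t=0}=-\nabla\cdot(\mu\psi)=\nu$. Put
\be
D=\sum_i\psi(x_i)\cdot\nabla_i\,,\qquad S=\frac1L\Big(D\mathcal I-\sum_i\nabla\cdot\psi(x_i)\Big)\,.
\ee
The kernels $g_n(x,y)=\partial_t^n\,g(\Phi_tx-\Phi_ty)|_{t=0}$ with $n=1,2$ are bounded, because $\psi$ and $(\psi\cdot\nabla)\psi$ are Lipschitz and $|\nabla^ng(x)|\leq C|x|^{-n}$. So $S$ and $DS$ are bounded at fixed $L$. Changing variables by $\Phi_t$ and differentiating at $t=0$ gives the Ward identity
\be\label{ward}
\av{SF}=\frac1L\av{DF}\,.
\ee
The choice $F=1$ gives $\av S=0$. The choice $F=Z[f]$ gives $\av{(\psi\cdot\nabla f,\pi_L)}$, which tends to $(\psi\cdot\nabla f,\mu)=(\nu,f)$. The choice $F=S$ gives
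\be
\av{S^2}=\Big\langle\frac{|W|}{2}\iint g_2\,\dd\pi_L\dd\pi_L+\int(\psi\cdot\nabla)^2V_L\,\dd\pi_L\Big\rangle+O(1/L)\,,
\ee
with $g_2(x,x)=0$. The kernel $g_2$ is bounded and is continuous outside a set of $\mu\otimes\mu$ measure zero. We may therefore replace $\pi_L$ by $\mu$ in the limit. The result is the second $t$-derivative of the change in the energy $\frac12(\mu_t,G*\mu_t)+(V,\mu_t)$. That change equals
\be
(\mu_t-\mu,\,V+G*\mu)+\tfrac12\big(\mu_t-\mu,\,G*(\mu_t-\mu)\big)\,.
\ee
The first term vanishes, since $\mu_t-\mu$ is supported in $O$ and has zero integral. The second has second derivative $(\nu,G*\nu)$ at $t=0$.
\end{proof}

We apply this to $V_s$ with $O=\af$. Write $Y=Z[f]-\av{Z[f]}$ and $\|\sigma\|_G^2=(\sigma,G*\sigma)$. From \eqref{S} we get
\be\label{key}
0\leq\av{(Y-S)^2}=\mathcal E(f,f)+\|\nu-Kf\|_G^2+o(1)\,.
\ee
The norm on the right can be made as small as we like. First cut off $\widehat{Kf}$ smoothly near $k=0$. This changes it little in $\|\cdot\|_G$ and makes it the Laplacian of a Schwartz function. Then cut off that function at large $|p|$ to get $\chi$. We conclude that for every $s$,
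\be\label{lower}
\liminf_{L\to\infty}\mathcal E(f,f)\geq0\,.
\ee

\subsection{A sum rule}

Suppose the potential contains a term $-\delta sf$. Differentiating the definition of $m_f$ with respect to $s$ gives the exact identity
\be
\partial_sm_f=L\delta\,\mathcal E(f,f)\,.
\ee
We average over the couplings and integrate by parts in $s$. There are no boundary terms, and $\overline{\partial_sm_f}=\pi\,\overline{m_f\tan(\pi s/2)}$. Since $\overline{\tan^2(\pi s/2)}=1$, the Cauchy--Schwarz inequality gives
\be\label{sumrule}
\big|\overline{\mathcal E(f,f)}\big|^2\leq\frac{\pi^2}{L^2\delta^2}\,\overline{m_f^2}\,.
\ee
Write $\mathcal E_{ij}=\mathcal E(f_i,f_j)$. With \eqref{mbound} we find, for some $b$,
\be\label{avg}
\big|\overline{\mathcal E_{jj}}\big|\leq Cj^b\,L^{-1/6}\sqrt{\log L}\,.
\ee

\subsection{The cylinder}

We can now finish the proof of Theorem \ref{thm:main}. A variance is non-negative, so the negative part $\mathcal E(f,f)_-$ is at most $\Sigma(f,f)$. By \eqref{lower} and dominated convergence, its average over $s$ tends to zero. Together with \eqref{avg} this gives $\overline{|\mathcal E_{jj}|}\to0$. The off-diagonal entries obey
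\be
2|\mathcal E_{ij}|\leq\mathcal E_{ii}+\mathcal E_{jj}+\sum_\pm\mathcal E(f_i\pm f_j,f_i\pm f_j)_-\,,
\ee
so $\overline{|\mathcal E_{ij}|}\to0$ as well.

To treat all test functions at once, increase $b$ so that $\Sigma(f_j,f_j)\leq Cj^b$. By \eqref{avg}, the averaged variance of $Z[f_j]$ is then at most $Cj^b$. Cauchy--Schwarz gives $\overline{|\mathcal E_{ij}|}\leq C(ij)^b$ uniformly in $L$. Hence
\be
\varepsilon_L(s)=\sum_{i,j}(ij)^{-b-2}|\mathcal E_{ij}|\qquad\text{has}\qquad\overline{\varepsilon_L}\to0\,.
\ee
Let $\mathcal G_L$ be the set on which $\varepsilon_L\leq(\overline{\varepsilon_L})^{1/2}$. Its probability tends to one by Markov's inequality. Expanding $f$ and $h$ in the basis $f_j$, we have
\be
|\mathcal E(f,h)|\leq\varepsilon_L(s)\,\sup_ii^{b+2}|(f,f_i)|\;\sup_jj^{b+2}|(h,f_j)|\,,
\ee
which tends to zero on $\mathcal G_L$. This proves the second limit in \eqref{main}.

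For the last claim we use the Ward identity as in Stein's method (compare \cite{LLW}). Let $\varphi(t)=\av{e^{\ii tY}}$. On $\mathcal G_L$, equation \eqref{key} shows that $Y$ and $S$ differ in mean square by $\|\nu-Kf\|_G^2+o(1)$. Equation \eqref{ward} gives $\av{Se^{\ii tY}}=\ii t(\nu,f)\varphi(t)+o(1)$. Taking $L\to\infty$ and then $\nu\to Kf$, we find
\be
\varphi'(t)+t\,\Sigma(f,f)\,\varphi(t)\to0
\ee
uniformly for bounded $t$. So $\varphi(t)\to e^{-t^2\Sigma(f,f)/2}$. Since $f$ is arbitrary, the limit is jointly Gaussian. \hfill$\square$

\section{Troubles with repulsion in the charges}\label{sec:nogo}

In \cite{K} the eigenvalues are the charges themselves, $\lambda=(E,q_3,\dots,q_N)$, and the measure is $\prod_{i<j}|\lambda_i-\lambda_j|^2$. For $N=2$ this agrees with \eqref{vdm}, but for $N\geq3$ it does not. The disk \eqref{disk} requires the eigenvalues to fill the image $\mathcal D$ of $\af_+$ under the map \eqref{charges}. For $N=3$ this is a cusp $|q_3|<{\rm const}\cdot E^{3/2}$, rather than the wedge used in \cite{K} to fit the ramp. No potential can repair this.

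\begin{proposition}
Let $N\geq3$ and fix any normalization of the charges. Consider single trace ensembles, labelled by $R$, with measure $\prod_{i<j}|\lambda_i-\lambda_j|^2$. Suppose their large $L$ saddles satisfy the hypotheses of Lemma \ref{lem:ward} on open sets $O_R$, and that every compact subset of $\mathcal D$ lies in $O_R$ for large $R$. Then for small $\beta$,
\be
\liminf_{R\to\infty}\,\liminf_{L\to\infty}\,\av{Z(\beta)^2}_c\geq c\,\beta^{-(N-1)(N-2)/4}\,,
\ee
with $c>0$ independent of the potentials.
\end{proposition}

\begin{proof}
We may assume the variance is finite. By \eqref{S} and Cauchy--Schwarz, the left side is at least $(\nu,e^{-\beta E})^2/(\nu,g*\nu)$ for any $\nu=\nabla^2\chi$ with $\chi\in C_c^\infty(\mathcal D)$.

The set $\mathcal D$ is open and is invariant under $Q_k\to t^kQ_k$. Choose a closed box in it, with energies in $[E_0,E_0+e]$, and rescale it with $t=\beta^{-1/2}$. Its side along $Q_k$ is then of order $\beta^{-k/2}$. For small $\beta$ it contains
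\be
n\geq c\prod_{k=3}^N\beta^{1-k/2}=c\,\beta^{-(N-1)(N-2)/4}
\ee
disjoint cubes of side $e/\beta$, all covering the same energies.

In the coordinates $y=\beta\lambda$, place a translate of one non-negative bump function in each cube and call their sum $X$. Take $\nu\,\dd^d\lambda=(\nabla_y^2)^dX\,\dd^dy$. Integrating by parts gives $(\nu,e^{-\beta E})=\int Xe^{-y_1}\dd^dy=c'n$, with $c'>0$ independent of $\beta$. The logarithmic energy of a neutral density is scale invariant, so
\be
(\nu,g*\nu)=C\int|k|^{3d}|\hat X|^2\leq C\int(1+|k|^{4d})|\hat X|^2=C'n\,.
\ee
The last step uses that the bumps have disjoint supports. The ratio is at least a constant times $n$.
\end{proof}

In the bulk, \eqref{cyl0} gives $\Cyl(\beta,\beta)=2^{1-N}c_N$ for every $\beta$. The two sides therefore disagree, whatever the value of $c_N$.

\section{The ramp up to the Heisenberg time}\label{sec:ramp}

Theorem \ref{thm:main} holds the time fixed as $L\to\infty$. The sum rule also reaches times that grow with $L$. We take $N\geq3$ and the single trace model, for which $\Sigma=\Cyl$, and we fix $R$ and $\beta>0$. Let $e_n=e^{-(\beta+\ii n)H}$. In place of \eqref{Vs} we use a correction that contains high frequencies,
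\be\label{Vramp}
V_s=V-\sum_{1\leq n\leq L^{1/d}}\delta_n\big(s_n\,{\rm Re}\,e_n+s_n'\,{\rm Im}\,e_n\big)\,,\qquad\delta_n=\frac{n^{-d-1/2}}{\log^2L}\,.
\ee
The couplings $s_n,s_n'$ are distributed as before, and we again define $\mu_s=\mu+K(V-V_s)$.

\begin{theorem}\label{thm:ramp}
For large $L$, the probability that $\sup|\mu_s/\mu-1|>(\log L)^{-1/2}$ is at most $e^{-c\log^2L}$. For integers $1\leq T\leq L^{1/d}/2$,
\be\label{ramp}
\frac1T\sum_{T\leq n<2T}\left|\frac{\overline{\av{|Z(\beta+\ii n)|^2}_c}}{\Cyl(\beta+\ii n,\beta-\ii n)}-1\right|^2\leq C\,\frac{T^{N-1}\log^5L}{L}\,.
\ee
\end{theorem}

\begin{proof}
Appendix \ref{app:K} gives $|Ke_n|\leq Cn^d[p]^{-2d}$ and $|\nabla Ke_n|\leq Cn^{d+1}$. At each $p$, the quantity $\mu_s/\mu-1$ is thus a sum of independent centered terms whose squared bounds add up to at most $C\log^{-3}L$. By Hoeffding's inequality it exceeds $\frac12(\log L)^{-1/2}$ in absolute value with probability at most $2e^{-c\log^2L}$. On $|p|\leq L$ its gradient is bounded by a power of $L$, so a union bound over polynomially many points controls the supremum. For $|p|>L$ it is always at most $CL^{1/2d-d/2}$. This proves the first claim.

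Outside the exceptional set Lemma \ref{lem:saddle} applies. We have $m_{e_n}=L(e_n,\sigma)$, where $\sigma=\av{\pi_L}-\mu_s$ obeys $\|\sigma\|_L^2\leq C\log L/L$. For $T\leq n,n'<2T$, the Gram matrix of the $e_n$ is given by \eqref{cyl0}:
\be
|\Sigma(e_n,\bar e_{n'})|=|\Cyl(\beta+\ii n,\beta-\ii n')|\leq\frac{CT^d}{(1+|n-n'|)^d}\,.
\ee
Since $d\geq2$, its rows are summable and its operator norm is at most $CT^d$. Restricting the integral in $\Sigma$ to $|k|\leq L$ can only lower this norm. The region $|k|>L$ contributes $O(e^{-cL})$ to $(e_n,\sigma)$, because $\hat e_n$ is a Gaussian of width $O(n)$ and $n\leq\sqrt L$. Bessel's inequality now gives
\be
\sum_{T\leq n<2T}|m_{e_n}|^2\leq CT^dL\log L\,.
\ee
On the exceptional set $|m_{e_n}|\leq CL^2$, so the same bound holds after averaging over $s$.

The connected form factor is the sum of the variances of $Z[{\rm Re}\,e_n]$ and $Z[{\rm Im}\,e_n]$. We apply \eqref{sumrule} to each. Using $\delta_n^{-2}\leq CT^{2d+1}\log^4L$ and $\Cyl(\beta+\ii n,\beta-\ii n)\geq cT^d$, the left side of \eqref{ramp} is at most
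\be
\frac CT\cdot\frac{T^{2d+1}\log^4L}{L^2\,T^{2d}}\cdot T^dL\log L\,,
\ee
which is the stated bound.
\end{proof}

At fixed $L$ and very late times, the Riemann--Lebesgue lemma shows that the form factor tends to the plateau $\av{Z(2\beta)}$, which is of order $L$. The ramp reaches this height at $T\sim L^{1/(N-1)}$, and at fixed $R$ this is of order $e^{S_0/(N-1)}$. Theorem \ref{thm:ramp} covers all earlier times, up to a power of $\log L$.

\section{Further developments \& Discussion}\label{sec:disc}

We have found that the disk and cylinder of higher spin JT gravity are reproduced exactly by commuting matrices, once these are identified with the eigenvalues of $B$. The relation $\hat g=(2\pi)^d/v$ converts a choice of higher spin Dehn twists into a law of eigenvalue repulsion. Several questions remain.

\subsection*{Which twists?}

We have not derived the group of large higher spin diffeomorphisms, and Theorem \ref{thm:main} does not select one. It does single out the round volume \eqref{round}, as the only one for which our model needs no double trace term. A bulk derivation of this volume would be very interesting.

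\subsection*{Higher topologies}

For $N\geq3$ the Hitchin component has infinite volume modulo the ordinary mapping class group \cite{CJ}. Finite weighted volumes have recently been computed for closed surfaces at $N=3$ \cite{Cao}, but we know of no multi-boundary amplitudes with which to compare. On the matrix side, our regulator keeps the density positive on the walls of the chamber. For $N=2$ this puts a hard edge at $E=0$, while the higher genus terms of \cite{SSS} come from a soft edge. Going beyond the cylinder will therefore require a finer treatment of the walls, with $L\to\infty$ at fixed $S_0$.

\subsection*{Every potential}

Our proof needs the small generic correction in \eqref{Vs}. We expect Theorem \ref{thm:main} to hold at $s=0$ too, but we have not shown this. The case $N=3$ may be tractable by exact methods. If we identify $\af$ with $\mathbb C$, put a wall on the real axis and set $z=x^3$, the pair factor in \eqref{vdm} becomes $|z_i-z_j|^2|z_i-\bar z_j|^2$. This is the repulsion of the symplectic Ginibre ensemble.

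\appendix

\section{Concentration near the saddle}\label{app:saddle}

Here we prove Lemma \ref{lem:saddle}. Let $g_\epsilon=-\log(|x|^2+\epsilon^2)+U\leq g$ and $G_\epsilon=N!\,g_\epsilon$. The representation
\be
-\log(|x|^2+\epsilon^2)=\int_0^\infty\frac{\dd t}{t}\big(e^{-t(|x|^2+\epsilon^2)}-e^{-t}\big)
\ee
shows that on neutral densities this kernel acts with Fourier transform
\be
\int_0^\infty\frac{\dd t}{t}\Big(\frac\pi t\Big)^{d/2}e^{-|k|^2/4t-t\epsilon^2}=\frac{(2\pi)^d}{v_0(k)}\,\vartheta(\epsilon|k|)\,.
\ee
Here $\vartheta$ is positive, continuous and decreasing, with $\vartheta(0)=1$. Set $\epsilon=1/L$. On the compact support of $\hat U$ we have $\hat g_\epsilon\to\hat g>0$ uniformly. For large $L$ it follows that $\hat g_\epsilon\geq0$ everywhere and $\hat g_\epsilon\geq c|k|^{-d}$ for $|k|\leq L$.

Next, $0\leq(g-g_\epsilon)*\mu'\leq C\epsilon$. For $d=1$ this holds because $\int(g-g_\epsilon)=2\pi\epsilon$, and for $d\geq2$ because $g-g_\epsilon\leq\epsilon/|x|$. Define
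\be
\mathcal I_0=\mathcal I-\sum_iu(x_i)+\frac{L^2}2(\mu',G*\mu')\,.
\ee
We replace $g$ by $g_\epsilon$ throughout, and add and subtract the terms omitted from the primed sum. This gives
\be\label{onsager}
\mathcal I_0\geq\frac{L^2}{2}\big(\pi_L-\mu',\,G_\epsilon*(\pi_L-\mu')\big)-\frac L2g_\epsilon(0)-C\epsilon L^2\geq cL^2\|\pi_L-\mu'\|_L^2-CL\log L\,.
\ee
Since $e^{-u}$ is integrable, the matrix integral converges.

For a lower bound on it, average over independent $x_i$ with density $\mu'$. The terms of order $L^2$ in $\mathcal I_0$ cancel. The rest are $O(L)$, because logarithms are integrable against $[p]^{-3d/2}$. Jensen's inequality gives
\be
\int e^{-\mathcal I_0-\sum u}\,\prod_i\dd^dx_i\geq\exp\Big(-\mathbb E\Big[\mathcal I_0+\sum_i(u+\log\mu')(x_i)\Big]\Big)\geq e^{-CL}\,.
\ee
Combining this with \eqref{onsager}, we get $\av{\exp(cL^2\|\pi_L-\mu'\|_L^2)}\leq e^{CL\log L}$. One more use of Jensen's inequality proves the lemma.

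\section{Decay of the response}\label{app:K}

Suppose $T\geq1$ and $|\partial^\alpha f|\leq AT^{|\alpha|}[p]^{-4d-2}$ for $|\alpha|\leq d+1$. We show that
\be
|Kf|\leq CAT^d[p]^{-2d}\,.
\ee
The multiplier $1/\hat G$ is a constant times $|k|^d$ plus a smooth function of compact support. The latter acts by convolution with a Schwartz function and obeys the bound.

For the former, write $|k|^d=\sum_{n\in\mathbb Z}2^{nd}\hat\phi(2^{-n}k)$, with $\hat\phi$ smooth and supported in an annulus. Put $\phi_n(p)=2^{nd}\phi(2^np)$. The rapid decay of $\phi$ gives
\be
|\phi_n*f|\leq CA\,2^{nd}(1+2^n|p|)^{-2d-1}\qquad(n\leq0)\,.
\ee
All moments of $\phi$ vanish, so Taylor's theorem gives
\be
|\phi_n*f|\leq CA\min\big(1,(2^{-n}T)^{d+1}\big)[p]^{-2d-1}\qquad(n>0)\,.
\ee
Multiplying by $2^{nd}$ and summing over $n$ proves the claim. We use it for $f_j$ with $T=1$, and for $e_n$ and $\nabla e_n/n$ with $T=n$.

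\end{document}
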